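\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\ls}{\lesssim}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}\newcommand{\ep}{\varepsilon}\newcommand{\vk}{\varkappa}
\newcommand{\e}{\mathfrak e}\newcommand{\Ch}{\mathfrak C_h}
\newcommand{\J}{\mathcal J}\newcommand{\K}{\mathcal K}\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}\newcommand{\PP}{\mathcal P}\newcommand{\OO}{\mathcal O}
\newcommand{\q}{\mathsf q}\newcommand{\w}{\mathsf w}\newcommand{\p}{\mathsf p}
\newcommand{\im}{\operatorname{Im}}\newcommand{\re}{\operatorname{Re}}
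\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title[Sharp KdV approximation for the FPUT system]
{Sharp Korteweg--de Vries approximation for the Fermi--Pasta--Ulam--Tsingou
system in $H^s$, $s\ge0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $L^2$ error in the approximation of the infinite
Fermi--Pasta--Ulam--Tsingou (FPUT) system by two Korteweg--de Vries (KdV) waves,
jointly in the lattice spacing $h$, the time $t$ and the regularity $s\ge0$.
For a $C^{4,1}$ potential and data in a ball of $H^s$, the largest possible error
at a time $|t|\ge1$ is comparable to $\min\{1,h^2|t|\}^{\min\{s/5,\,1/2\}}$.
This replaces the bound $h^{2s/5}e^{K|t|}$, $0<s\le1$, of Hong and Jang.
For finite-energy profiles we obtain strong convergence for $|t|=o(h^{-2})$.
The proof rests on a linear-in-time bound for the KdV flow linearized at an
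$L^2$ solution, a normal form valid at the energy regularity, and bilinear
estimates without loss on time intervals of length $h^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

The experiment of Fermi, Pasta, Ulam and Tsingou showed that long waves in a
weakly nonlinear chain resist thermalization. Zabusky and Kruskal \cite{ZK}
explained this through the KdV equation. To use their explanation one needs to
know how large the error of the KdV approximation is and how long it stays
small. We answer both questions for the infinite chain
\begin{equation}\label{fput}
\dot r_n=p_{n+1}-p_n,\qquad \dot p_n=V'(r_n)-V'(r_{n-1}),\qquad n\in\Z,
\end{equation}
where $V\in C^4(\R)$, $V(0)=V'(0)=0$ and $V''(0)=V'''(0)=1$. We write
$V\in C^{4,1}$ if, in addition, $V^{(4)}$ is Lipschitz near $0$.

\subsection{Rescaled FPUT system}
We use the setting of Hong and Jang \cite{HJ}. Put
$r_h(t,z)=h^{-2}r_{z/h}(t/h^3)$ for $z\in h\Z$. For a function on $h\Z$, let
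$\hat f(\xi)=h\sum_z f(z)e^{-iz\xi}$ and
$\|f\|_{H^s}^2=\frac1{2\pi}\int_{|\xi|<\pi/h}\la\xi\ra^{2s}|\hat f|^2$.
Let $\pa_h$ and $\nabla_h$ have the symbols $i\xi$ and
$\frac{2i}h\sin\frac{h\xi}2$ on $|\xi|<\pi/h$. The moving-frame profiles are
\[
u_h^\pm=e^{\pm t\pa_h/h^2}r_h^\pm,\qquad
r_h^\pm=\tfrac12\big(r_h\mp h^2\nabla_h^{-1}\pa_tr_h\big).
\]
They exist globally when their real initial values $u^\pm_{h,0}$ are bounded in
$L^2$ and $h$ is small.

Fix an even real Schwartz function $\varphi$ such that $\hat\varphi$ is supported
in $(-2\pi,2\pi)$, $\hat\varphi=1$ near $0$, and
$\sum_m|\hat\varphi(\cdot+2\pi m)|^2=1$. The continuation operator
$\widehat{\Ch f}(\xi)=\hat\varphi(h\xi)\hat f(\xi)$ is an isometry from
$L^2(h\Z)$ into $L^2(\R)$, and it is bounded on $H^s$ uniformly in $h$.
Let $w^\pm$ solve
\[
\pa_tw^\pm\pm\tfrac1{24}\pa_x^3w^\pm\pm\tfrac12w^\pm\pa_xw^\pm=0,\qquad
w^\pm(0)=\Ch u_{h,0}^\pm,
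\]
and define the error
$\mathcal E_h(t)=\sum_\pm\|\Ch u_h^\pm(t)-w^\pm(t)\|_{L^2(\R)}$.

\subsection{Main result: the sharp error bound}

\begin{theorem}[Sharp KdV approximation]\label{main}
Let $s\ge0$ and $R>0$. There are $h_0,C>0$, depending on $s,R,V,\varphi$, such
that the following holds for $0<h\le h_0$ and data with
$\|u^\pm_{h,0}\|_{H^s}\le R$.
\begin{enumerate}
\item If $V\in C^{4,1}$, then for all $t\in\R$,
\begin{equation}\label{upper}
\mathcal E_h(t)\le C\min\{1,h^2\la t\ra\}^{\min\{s/5,\,1/2\}}.
\end{equation}
\item If $V\in C^{4,1}$, then for every $h\le h_0$ and $|t|\ge1$ there are such
data with
\[
\mathcal E_h(t)\ge C^{-1}\min\{1,h^2\la t\ra\}^{\min\{s/5,\,1/2\}}.
\]
\item If only $V\in C^4$, then \eqref{upper} holds with $h^2\la t\ra^2$ in place
of $h^2\la t\ra$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Finite-energy data and the continuum limit]\label{second}
Let $V\in C^{4,1}$.
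\begin{enumerate}
\item If $\{\Ch u^\pm_{h,0}\}_h$ is precompact in $L^2(\R)$ and $h^2T_h\to0$,
then $\sup_{|t|\le T_h}\mathcal E_h(t)\to0$ as $h\to0$.
\item This convergence and the bound \eqref{upper} also hold for
\[
\big\|\Ch r_h(t)-w^+(t,\cdot-t/h^2)-w^-(t,\cdot+t/h^2)\big\|_{L^2(\R)}.
\]
\end{enumerate}
\end{theorem}

In the variables of \eqref{fput}, waves of amplitude $h^2$ and length $h^{-1}$
therefore follow KdV for times $o(h^{-5})$. No smoothness or spatial decay
beyond finite energy is needed.

\begin{remark}[Comparison with previous results]
Schneider and Wayne \cite{SW} justified the approximation for regular data and
bounded $t$, and Khan and Pelinovsky \cite{KP} reached logarithmic times. Hong,
Kwak and Yang \cite{HKY} treated $s>3/4$ for short times. Koch and Liu treated
the Toda lattice in $H^1$ \cite{KL1}. For $V\in C^5$ and $L^2$ data they proved
the bound $e^{C|t|}h^{2/5}$ in $H^{-1}$ \cite{KL2}, and they noted that the
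ratio $2:5$ is dictated by the quintic term of the dispersion relation. The
closest result is \cite[Theorem 1.10]{HJ}, which gives
$\mathcal E_h(t)\ls e^{K|t|}h^{2s/5}$ for $V\in C^4$ and $0<s\le1$.

These bounds give no information beyond $|t|\sim\log(1/h)$. The stability theory
of Friesecke and Pego \cite{FP} covers all times, but only near a solitary wave.
Theorem \ref{main}(3) contains the bound of \cite{HJ} under the same hypotheses.
A mismatch of the initial data, allowed there, is handled by the usual $L^2$
Lipschitz estimate for KdV.
\end{remark}

\begin{remark}
For $V\in C^4$ we reach $|t|=o(h^{-1})$. We do not know whether the time scale
$h^{-2}$ persists for such potentials.
\end{remark}

\subsection{Proof strategy and new ideas}
The first obstacle is the exponential factor from Gr\"onwall's inequality.
We show that the KdV flow linearized at a solution bounded in $L^2$ grows at
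most linearly in $H^{-1}$. Sachs \cite{Sa} solved the linearized equation by
squared eigenfunctions. We use products of Weyl solutions at two conjugate
energies near the spectrum, in the spirit of the mixed products known for KP-II
\cite{Mi}. Their bounds come from a sum rule modelled on Kotani \cite{Kot} and
Deift--Killip \cite{DK}.

The second obstacle is that linear growth turns a residual of size $h^2$ into an
error $h^2t^2$. Kodama \cite{Kod} observed that the first correction to KdV can
be transformed into a commuting flow. Gallone, Ponno and Rink \cite{GPR} carried
this out formally for the periodic chain. A commuting flow is not amplified, but
the formal expansion loses many derivatives. We instead use a superposition of
the flows of Killip and Vi\c san \cite{KV} that has exactly the lattice
dispersion relation, and we keep all symbols bounded up to the lattice scale.
The normal form moves the space variable. The resulting shift by the opposite
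wave is familiar for localized waves \cite{WW}; here it causes the saturation at
the exponent $1/2$.

The third obstacle is that some resonant terms cannot be removed. They involve
waves with different speeds. We bound them by interaction Morawetz estimates
with corrected densities, following the method of Ifrim and Tataru \cite{IT}.
These steps control the error in a weak sense, and almost conservation of the
$L^2$ norm then gives the strong bound.

\subsection{Organization and notation}
Section \ref{s2} sets up the problem. Sections \ref{s3}, \ref{s4} and \ref{s5}
contain the bilinear estimates, the normal form and the linearized KdV bound.
Section \ref{s6} proves the theorems. The appendix proves the resolvent estimate
used in Section \ref{s5}.

Implicit constants may depend on $s,R,V$ and fixed cutoffs, but not on $h$ or
time. We write $\|\cdot\|$ for the spatial $L^2$ or $\ell^2$ norm,
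$\la f,g\ra=\int fg$, $D=-i\pa$ and $\pa^{-1}=\int_{-\infty}^x$. The symbol
$P_{\le N}$ denotes a smooth frequency cutoff, and $\T=\R/2\pi\Z$.

\section{Preliminaries}\label{s2}

\subsection{The interlaced variable}
Put $u_{2n}=-r_n/2$ and $u_{2n-1}=p_n/2$; compare \cite{KL1}. Let $\tau$ be twice
the time in \eqref{fput}. Then
\begin{equation}\label{u}
\pa_\tau u=-i\sin D\,\big\{u+\mathbf 1_{2\Z}\,(-u^2+\mathsf c\,u^3+\mathsf r(u))\big\},
\qquad|\mathsf r(u)|\ls|u|^{3+\iota}.
\end{equation}
Here $\iota=1$ if $V\in C^{4,1}$ and $\iota=0$ otherwise. Write
$\check u_j=(-1)^ju_j$. For $|\theta|<\pi/2$ one has
$\sum_ju_je^{-ij\theta}=-h\,\widehat{r_h^+}(2\theta/h)$, and likewise for
$\check u$ and $r_h^-$. The equation is invariant under
$u_j(\tau)\mapsto u_{-j}(-\tau)$ and $u(\tau)\mapsto\check u(-\tau)$. It is
therefore enough to consider the sign $+$ and positive times.

Set $w(t)=-2w^+(24t)$. It solves
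\begin{equation}\label{kdv}
q_t=-q'''+6qq',
\end{equation}
whose flow we denote by $\mathcal U_t$. From now on $t$ is the time in
\eqref{kdv}, unless stated otherwise. Put $\ep=h/2$ and $\tau=6t\ep^{-3}$.
Fix an even cutoff $\chi$, equal to $1$ near $0$ and supported in a small
interval $[-\xi_0,\xi_0]$. Regard $\chi(D)u$ as a band-limited function on $\R$,
and let
\[
U(t,X)=\ep^{-2}(\chi(D)u)(\tau,\tau+X/\ep).
\]
The function $U(t)+2\Ch u_h^+(24t)$ has frequencies of size $h^{-1}$, and
\begin{equation}\label{Uclose}
\|U(t)+2\Ch u_h^+(24t)\|\ls h^{-3/2}\|\sin D\,u(\tau)\|.
\end{equation}

\emph{Standing assumptions.} The data are bounded by $R$ in $L^2$. We fix
$t_*\ge0$ and put
\[
T=\max\{1,t_*\},\qquad\delta=h^2T^{2-\iota}.
\]
We assume that $\delta$ is sufficiently small; otherwise the upper bounds follow
from the $L^2$ bounds. Space-time norms on the lattice scale are taken over
$0\le\tau\le6T\ep^{-3}$. We fix a number $\e$ such that
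\begin{equation}\label{e}
\delta^{1/2}\le\e\ls1,\qquad
\sup_{t,\pm}\big\|\min\{1,\delta^{1/2}|D|^{5/2}\}w^\pm(t)\big\|\ls\e.
\end{equation}
Then $h\le\e$. Since $w^\pm(0)$ has frequencies $O(h^{-1})$, we also have
\begin{equation}\label{e0}
h\|w^\pm(0)\|_{H^1}+h^{-3/2}\|\sin D\,u(0)\|\ls\e.
\end{equation}
For fixed $h$ and $t_*$, both flows are continuous in $L^2$. By density we may
assume that the Fourier transform of $u(0)$ is smooth and vanishes near
$\pm\pi/2$. Then $u$ decays rapidly and $w$ is Schwartz.

\subsection{Multilinear forms}
For $\theta\in\T^n$, let $\xi\in[-\pi/2,\pi/2)$ be congruent to $\sum\theta_i$
modulo $\pi$, and put
\[
\Omega=\textstyle\sum_i\sin\theta_i-\sin\xi.
\]
A \emph{symbol} is a smooth function $m$ on $\T^n$ supported in $|\xi|<1$. This
region has two sheets, $\sum\theta_i=\xi$ and $\sum\theta_i=\xi+\pi$. With
$\hat u=\frac1{2\pi}\sum u_je^{-ij\theta}$, the associated \emph{form} is
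\[
m[u](x)=\int_{\T^n}m(\theta)e^{ix\xi}\textstyle\prod_i\hat u(\theta_i)\,d\theta,
\qquad x\in\R.
\]
We may take $m$ symmetric. Our even symbols are real and our odd symbols are
imaginary. By \eqref{u},
\begin{equation}\label{hom}
(\pa_\tau+i\sin D)\,m[u]=(-i\Omega m)[u]+\text{terms of higher degree}.
\end{equation}

The \emph{size} of $m$ is the $\ell^1$ norm of its Fourier coefficients. The
function $m[u]$ is band-limited, and on $2\Z$ it is a superposition of products
of translates of $u$. So its $L^p$ norms are bounded by the size of $m$ times the
corresponding norms of these products. We write $\OO_n$ for a function bounded,
together with the finitely many derivatives that we use, by $C(\mathsf Mu)^n$,
where $\mathsf Mu(x)=\sup_j\la x-j\ra^{-2}|u_j|$. A fixed form of degree $n$ is
$\OO_n$, and $\|\mathsf Mu\|_{L^p}\ls\|u\|_{\ell^p}$.

A symbol is \emph{null} if it is a sum of smooth multiples of the differences
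$\cos\theta_i-\cos\theta_j$. It is \emph{transversal} if it vanishes near the set
$\{\cos\theta_1=\dots=\cos\theta_n\}$.

\begin{lemma}[Division of symbols]\label{div}
Let $m$ be an odd symmetric symbol. Below, $m_1,m_2,m_3$ are even symbols.
\begin{enumerate}
\item If $n=2$ and $m(0,\xi)=m(\pi,\xi)=0$ for $|\xi|<1$, then $m=\Omega m_1$.
\item If $n=3$, then $m=\Omega m_1+\xi m_2$. If moreover
$\pa_\xi m(\xi,\theta,-\theta)|_{\xi=0}=0$ for all small $\theta$, then
\[
m=\Omega m_1+\xi^3m_2+\xi m_3+m_\pi.
\]
Here $m_3$ is transversal, and $m_\pi$ is odd, is supported as close to
$(\pi,\pi,\pi)$ as we wish, and vanishes there to third order.
\item If $n=4$, then $m=\Omega m_1+\xi m_2+(\text{null symbol})$.
\item If $n\in\{3,4\}$ and $m$ is supported in $\max|\theta_i|<1/4$, then
$m=\xi m_2+(\text{null symbol})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the first sheet
$\Omega=4\sin\frac{\theta_1}2\sin\frac{\theta_2}2\sin\frac\xi2$, and $m$ vanishes
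on $\xi=0$ by parity. On the second sheet, with $\theta_1=\pi+\alpha$, we have
$\Omega=-4\sin\frac\alpha2\cos\frac{\theta_2}2\cos\frac\xi2$. Thus $m$ vanishes on
the zero set of each simple factor.

The other claims are local. We patch by a partition of unity and then average
over the symmetries. Let $\p_k=\sum\theta_i^k$. By Schwarz's theorem \cite{Sc}, a
smooth symmetric function on $\R^n$ is a smooth function of $\p_1,\dots,\p_n$,
also in the presence of parameters. By oddness, near the origin
\begin{equation}\label{p13}
m=\p_1F_1+\p_3F_3.
\end{equation}
Since $\p_1=\xi$ and $\p_3=\xi\theta_1^2+\sum\theta_i(\theta_i^2-\theta_1^2)$,
this proves (4). The same applies near $(\pi,\dots,\pi)$, in the variables
$\theta_i-\pi$.

(3) It remains to consider points where $\xi=\Omega=0$ and all $\cos\theta_i$
have the same value, different from $\pm1$. Up to permutation, they lie on the
curve $(\theta,\theta,-\theta,-\theta)$. This curve is cut out by three
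differences of cosines with independent differentials, and $m$ vanishes on it.

(2) Up to permutation, $\{\xi=\Omega=0\}$ consists of the curves
$(\theta_0,\theta,-\theta)$ with $\theta_0\in\{0,\pi\}$, on which $m$ vanishes.
If $\theta\ne\theta_0$, then $d\xi$ and $d\Omega$ are independent and the cosines
are not all equal. So $m=\Omega m_1+\xi m_3$ near such a point, with $m_3$
transversal.

At $(0,0,0)$ and $(\pi,\pi,\pi)$, apply \eqref{p13} to $\Omega$ as well. Its
coefficient $F_3$ is nonzero, so $\xi,\Omega$ generate the same ideal as
$\p_1,\p_3$. At $(\pi,\pi,\pi)$ its coefficient $F_1$ equals $-2$, so $m$ is a
multiple of $\p_3$ modulo $\Omega$. This gives $m_\pi$. At the origin we can
write $m=F(\xi,\p_2,\Omega)$ with $F(\xi,\p_2,0)$ odd in $\xi$. The extra
hypothesis says that $\pa_\xi F(0,\p_2,0)=0$ for small $\p_2\ge0$. Hence $m$ is a
multiple of $\xi^3$ modulo $\Omega$.
\end{proof}

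\subsection{A commuting flow with the lattice dispersion}
Let $\J=\J_q=-\frac12\pa^3+2q\pa+q'$. Along a solution of \eqref{kdv}, consider
the linearized equation and its adjoint:
\begin{equation}\label{lin}
v_t=-v'''+6(qv)',\qquad\gamma_t=-\gamma'''+6q\gamma'.
\end{equation}
We use the classical recursion relations. If $\gamma$ solves the adjoint
equation, then $\gamma'$ and $\J\gamma$ solve the linearized one. If $v$ is a
Schwartz solution of the linearized equation, then $\pa^{-1}v$ solves the adjoint
one. Also, if $\|q\|\ls1$, the choice $\eta=2(1-\pa)^{-3}F$ gives
\begin{equation}\label{split}
F=\J\eta+F_0,\qquad\|\eta\|_{H^1}+\|F_0\|_{H^{-1}}\ls\|F\|_{H^{-2}}.
\end{equation}

Let $g_k$ be the diagonal Green's function of $-\pa^2+\q+k^2$. It satisfies
$(\J_\q+2k^2\pa)g_k=0$, and it solves the adjoint equation along KdV; see
\cite{KV}. For Schwartz $\q$ with $\|\q\|$ small, define
\[
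\mathcal G(\q)=\frac1{\pi i}\int_{1+i\R}e^{2k}\big(kg_k-\tfrac12\big)\,dk,
\qquad\K(\q)=\pa\,\mathcal G(\q).
\]
Expand $g_k$ in its Neumann series, whose linear term is
$-k^{-1}(D^2+4k^2)^{-1}\q$. The term of degree $n$ in $\mathcal G$ has the form
$\int K_n(s)\prod\q(\cdot+s_i)\,ds$, where $K_n$ is even and
\begin{equation}\label{Kn}
|K_n(s)|\le C^ne^{-|s_1|-|s_2-s_1|-\dots-|s_n|}.
\end{equation}
By residues, the linear term is $-\frac{\sin D}D\q$, and $\int K_2=\frac12$. So
the linear part of $\K$ is $-i\sin D$. For $q=\ep^{-2}\q(\cdot/\ep)$, define $\X$
by
\[
6\ep^{-5}\big(\K(\q)+\q'\big)(\cdot/\ep)=-q'''+6qq'+\X(q).
\]

\begin{lemma}\label{X}
Let $q$ be Schwartz with $\|q\|+h\|q\|_{H^1}\ls1$. Then
$d\mathcal U_t(q)\X(q)=\X(\mathcal U_tq)$ and $\la q,\X(q)\ra=0$. The linear part
of $\X$ has symbol $O(h^2|\xi|^5)$, and $\|\X(q)\|\ls h^2\|q\|_{H^5}$. For
$1\le\vk\le h^{-1}$,
\begin{equation}\label{beta}
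\X(q)=h^2(\J+2\vk^2\pa)\big\{\beta_0+\beta_1(D)q+\beta_2(q)\big\}.
\end{equation}
Here $\beta_0=O(\vk^4)$ is constant, $|\beta_1(\xi)|\ls\vk^2+\xi^2$, and
$\beta_2$ is at least quadratic, and is bounded and Lipschitz from $L^2$ to $L^1$
with constants $O(1)$.
\end{lemma}

\begin{proof}
The first two claims hold for each $g_k'$, and the third is Taylor's formula.
Let $\mu=\ep\vk$. Since $(\J_\q+2\mu^2\pa)g_k=2(\mu^2-k^2)g_k'$, we have
\[
\K(\q)=(\J_\q+2\mu^2\pa)\,\frac1{2\pi i}\int_{1+i\R}\frac{e^{2k}kg_k}{\mu^2-k^2}\,dk.
\]
The constant term of the integral is $-\frac{\sinh2\mu}{2\mu}$. Its linear term
has the symbol
\[
\frac{\mu^{-1}\sinh2\mu-2\xi^{-1}\sin\xi}{4\mu^2+\xi^2}=\frac13+O(\mu^2+\xi^2).
\]
The higher terms have kernels obeying \eqref{Kn}, so they map $(L^2)^n$ to $L^1$
with norm at most $C^n$. Subtract the identity
\[
-\q'+\tfrac16(-\q'''+6\q\q')=(\J_\q+2\mu^2\pa)\big(-1-\tfrac23\mu^2+\tfrac13\q\big)
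\]
and rescale to get \eqref{beta}. The $H^5$ bound follows from \eqref{beta} with
$\vk=1$, the kernel bounds and interpolation.
\end{proof}

\section{Bilinear estimates for the FPUT system}\label{s3}

We take the following from \cite[Proposition 5.1 and Lemma 5.8]{HJ}. The $L^2$
norms of $u_h^\pm$ stay bounded for all time. On each rescaled time interval of a
fixed length depending on $R$, the profiles have extensions bounded in the
Bourgain space $X^{0,b}$ of the linear lattice flow, for some $b>1/2$, uniformly
in $h$. In our variables, $\|u(\tau)\|\ls h^{3/2}$, and on each interval of length
$ch^{-3}$,
\begin{equation}\label{transfer}
u(\tau)=\int e^{i\lambda\tau}e^{-i\tau\sin D}f_\lambda\,d\lambda,\qquad
\int\|f_\lambda\|\,d\lambda\ls h^{3/2}.
\end{equation}

\begin{lemma}[Consequences of the local theory]\label{local}
For $2\le p\le8$, and with $u^l=u_{\cdot+l}$,
\begin{equation}\label{str}
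\|u\|_{L^p_{\tau,j}}^p\ls Th^{2p-4},\qquad
\sup_l\|u\cos D\,u^l-u^l\cos D\,u\|_{L^2_{\tau,j}}\ls T^{1/2}h^3.
\end{equation}
In particular, a null form of degree $n=3,4$ has $L^1_{\tau,x}$ norm
$O(Th^{2n-3})$. If $f$ has frequencies in $[-1,1]$ and $u_\pi$ is a smooth
projection of $u$ to $|\theta-\pi|\le1$, then on intervals of length $h^{-3}$,
\begin{equation}\label{free}
\|u_\pi\,e^{-i\tau\sin D}f\|_{L^2_{\tau,j}}\ls h^{3/2}\|f\|.
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $e^{-i\tau\sin D}$ is $O(|\tau|^{-1/3})$. By the $TT^*$ argument,
free waves with $\ell^2$ data lie in $L^8_{\tau,j}$. The map
$(\theta_1,\theta_2)\mapsto(\theta_1+\theta_2,\sin\theta_1+\sin\theta_2)$ is
almost everywhere at most two-to-one, with Jacobian
$|\cos\theta_1-\cos\theta_2|$. By Plancherel's theorem this gives the bilinear
bounds for free waves. Now use \eqref{transfer}, sum over $O(T)$ intervals, and
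interpolate between $p=2$ and $p=8$.
\end{proof}

For waves with separated speeds we can remove the factor $T^{1/2}$. Let
$u_c=c(D/\nu)u$, where $c$ is real, even and smooth, in one of two settings:
\begin{itemize}
\item[(A)] $\nu=1$, and $c\in C^\infty(\T)$ is constant near $0$ and near $\pi$;
\item[(B)] $c\in C_c^\infty(\R)$ is constant near $0$, and $h\le\nu\le\nu_0$ for a
small $\nu_0=\nu_0(c)$.
\end{itemize}

\begin{proposition}[Long-time bilinear estimate]\label{bil}
Suppose that $c_1,c_2$ are both of type \textup{(A)} or both of type \textup{(B)},
and that $|\theta_1|<|\theta_2|$ whenever $\theta_i\in\operatorname{supp}c_i$.
Then
\[
\sup_l\|u_{c_1}u_{c_2}^l\|_{L^2_{\tau,j}}\ls h^3\nu^{-5/2}.
\]
The same holds for $\check u$. Consequently, a transversal quadratic form is
$O(h^3)$ in $L^2_{\tau,x}$, and a transversal cubic form is $O(T^{1/2}h^3)$ in
$L^1_{\tau,x}$.
\end{proposition}

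The proof uses local conservation laws. Fix an even real Schwartz function
$\omega_0$ with $\|\omega_0\|=1$ and frequencies in $[-1,1]$. For a small fixed
$\lambda>0$, put $\omega(x)=(\lambda\nu)^{1/2}\omega_0(\lambda\nu x)$ and
\[
\M(x)=\sum_j\omega(x-j)^2u_{c,j}^2,\qquad
\PP(x)=\sum_ju_{c,j}u_{c,j+1}\int_0^1\omega(x-j-s)^2ds.
\]
For the linear flow, $\pa_\tau\M+\pa_x\PP=0$.

\begin{lemma}[Corrected densities]\label{dens}
There are $\M^\flat,\PP^\flat,\mathcal S$ such that
\[
\pa_\tau(\M+\M^\flat)+\pa_x(\PP+\M^\flat+\PP^\flat)=\mathcal S,\qquad
\|\M^\flat\|_{L^\infty_\tau L^1_x}\ls h^3,\qquad
\|\mathcal S\|_{L^1_{\tau,x}}\ls\nu^{-3}h^3.
\]
Each of $\PP^\flat$ and $\nu^2\M^\flat$ is the sum of a form of size $O(1)$ in
$(u_c,u,u)$ and a quartic form of size $O(\nu^{-2})$. Each has $L^2_x$ norm
$O(\|u\|_{\ell^6}^3)$.
\end{lemma}

\begin{proof}
The direct contribution of $\mathsf r$ to $\pa_\tau\M$ has $L^1$ norm
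$O(Th^{4+2\iota})=O(h^3)$. We put it in $\mathcal S$.

\step{Case (A).} The cubic part of $\pa_\tau\M+\pa_x\PP$ has the odd symbol
\begin{equation}\label{cub}
\text{const}\cdot\widehat{\omega^2}(\xi)\sum_ic(\theta_i)c(\xi-\theta_i)\sin(\xi-\theta_i).
\end{equation}
By Lemma \ref{div}(2) it equals $\Omega m_1+\xi m_2$. We claim that $m_1,m_2$ can
be chosen in the ideal generated by the $c(\theta_i)$. This is clear near points
where some $c(\theta_i)\ne0$, or where $(\xi,\Omega)\ne0$. The remaining points
are $(\theta_0,\theta,-\theta)$ with $c\equiv0$ near $\theta_0$. We may assume
$\theta\ne\theta_0$, since otherwise \eqref{cub} vanishes nearby. Modulo $\xi$
times the ideal, the sum in \eqref{cub} is then
\[
-\big(c(\theta_2)+c(\theta_3)\big)\big(c(\theta_2)-c(\theta_3)\big)\sin\theta_2
-c(\theta_3)^2(\sin\theta_2+\sin\theta_3).
\]
Both $c(\theta_2)-c(\theta_3)$ and $\sin\theta_2+\sin\theta_3$ vanish on the curve
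$\xi=\Omega=0$, which proves the claim.

By \eqref{hom}, the term $\Omega m_1$ is removed by a cubic density, and $\xi m_2$
is a flux. The resulting quartic symbol is odd. Lemma \ref{div}(3) removes it in
the same way, up to a null form. What remains is this null form and $\OO_5$,
with $L^1$ norm $O(Th^5)$.

\step{Case (B).} Let $\zeta$ be an even cutoff equal to $1$ on twice the convex
hull of $\operatorname{supp}c$. Put $v=\zeta(D/\nu)u$ and
$\ell=\zeta(D/\nu)\check u$. The quadratic symbol of $(\pa_\tau+i\sin D)u_c$ is
$\frac i2c(\xi/\nu)\sin\xi$ on both sheets. It agrees on $\{\Omega=0\}$ with the
symbol of
\[
N=\tfrac i2c(D/\nu)\sin D\,(v^2)+\tfrac i2\big(\ell\sin D\,u_c+\sin D\,(\ell u_c)\big).
\]
Write the difference as $i\Omega Q$. We use the formulas for $\Omega$ from Lemma
\ref{div}. On the first sheet, $Q$ is supported where
$|\theta_1|\sim|\theta_2|\gtrsim\nu$, and its dyadic piece $|\theta_1|\sim\mu$ has
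size $O(\mu^{-2})$. On the second sheet, the piece where the nearest $\theta_i$
is at distance $\mu\gtrsim\nu$ from $\pi$ has size $O(\nu/\mu)$, and the rest has
size $O(1)$. Hence $Q$ has size $O(\nu^{-2})$ and $Q\sin\theta_i$ has size
$O(\nu^{-1})$. Since $|\xi|\ls\nu$ on its support and $\nu\ge h$, Bernstein's
inequality gives
\begin{equation}\label{Q}
\|Q[u]\|_{L^p}\ls\nu^{-3/2}\|u\|\|u\|_{\ell^p}\ls\|u\|_{\ell^p},\qquad p\ge2.
\end{equation}

Put $\tilde u=u_c+Q[u]$. Apart from the direct contribution of $\mathsf r$,
\[
(\pa_\tau+i\sin D)\tilde u=N+f_3+f_4.
\]
Here $f_3$ is an odd cubic form of size $O(\nu^{-1})$, and $f_4$ obeys the bounds
of a quartic form of size $O(\nu^{-1})$. Replace $u_c$ by $\tilde u$ in $\M$ and
$\PP$. The symbol of $\PP-\M$ has size $O(\nu^2)$, so by \eqref{Q} the changes
have the required form.

The second term of $N$ is a skew-adjoint operator applied to $u_c$. Its product
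with $u_c$ is therefore the derivative of a form of size $O(1)$ in
$(u_c,u_c,\ell)$. The first term of $N$ gives the rescaled symbol \eqref{cub},
with extra factors $\zeta$ that equal $1$ on the support of $c$. The function
$\nu^{-3}\Omega(\nu\theta)$ is smooth up to $\nu=0$, and the independence of
differentials used in Lemma \ref{div}(2) persists there. So the argument of (A)
applies with the parameter $\nu$. It gives a cubic density of size $O(\nu^{-2})$
and a flux of size $O(1)$, both with a factor $u_c$. All their inputs have
frequency $O(\nu)$, so the density is $O(h^3)$ in $L^1$ by Bernstein's inequality.

The sources of degree at least five have $L^1$ norm $O(\nu^{-3}Th^6)$. The quartic
source is odd, has size $O(\nu^{-1})$, and has at least one input with
$|\theta_i|\le K\nu$, for a fixed $K$. Split it by a cutoff in all variables at
scale $2K\nu$. The outer part has another input with $|\theta_j|\ge2K\nu$.
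Dividing by $\cos\theta_i-\cos\theta_j$ shows that it is null, with coefficients
of size $O(\nu^{-3})$. The inner part is $\nu^{-1}$ times a smooth function of
$(\theta/\nu,\nu)$. By the proof of Lemma \ref{div}(4), it is the derivative of a
flux of size $O(\nu^{-2})$ plus a null form with coefficients of size
$O(\nu^{-3})$. The null forms contribute $O(\nu^{-3}Th^5)=O(\nu^{-3}h^3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bil}]
Let $\mathsf b^2=\sup_{l\in\R}\iint\M_1(x+l)\M_2(x)\,dx\,d\tau$. By Bernstein's
inequality, $\mathsf b$ controls the norm in the statement.

Let $z_j=\omega(x-j)u_{c,j}$. By Taylor's formula, $\PP$ differs from
$\sum z_jz_{j+1}=\la z,\cos D\,z\ra$ by at most $C\lambda^2\nu^2$ times an average
of translates of $\M$, with $C$ independent of $\lambda$. The frequencies of $z$
lie within $\lambda\nu$ of those of $u_c$. Hence, for small $\lambda$,
\[
\sup_l\iint\big(\PP_1(x+l)\M_2(x)-\M_1(x+l)\PP_2(x)\big)\,dx\,d\tau
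\gtrsim\nu^2\mathsf b^2.
\]
Now differentiate in time the functional
\[
\iint_{x<x'+l}(\M_1+\M_1^\flat)(x)\,(\M_2+\M_2^\flat)(x')\,dx\,dx',
\]
which is $O(h^6)$. The sources contribute $O(\nu^{-3}h^6)$. Up to sign, the fluxes
contribute the integral of
\[
(\PP_1-\M_1+\PP_1^\flat)(\M_2+\M_2^\flat)-(\M_1+\M_1^\flat)(\PP_2-\M_2+\PP_2^\flat).
\]
The quartic part is the expression bounded below above. The quintic part has size
$O(1)$ and contains both $u_{c_1}$ and $u_{c_2}$, so it contributes
$O(\mathsf b\|u\|_{L^6}^3)$. The rest contributes $O(\nu^{-2}\|u\|_{L^6}^6)$. Since
$\|u\|_{L^6}^6\ls Th^8\ls h^6$, we obtain
\[
\nu^2\mathsf b^2\ls\nu^{-3}h^6+h^3\mathsf b,
\]
which is the claim. The statement for $\check u$ follows by symmetry, and the
last assertion follows by a partition of unity.
\end{proof}

\begin{lemma}[Almost conservation]\label{cons}
We have $\|\sin D\,u\|\ls h^{3/2}\e$ and $\|u\|_{\ell^\infty}\ls\e^2$. For every
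even real $c\in C^\infty(\T)$,
\[
\|c(D)u(\tau)\|^2=\|c(D)u(0)\|^2+O(h^3\e^2).
\]
\end{lemma}

\begin{proof}
Let $\mathsf d=h^{-3/2}\sup_\tau\|\sin D\,u\|$. Then
$\|u\|_{\ell^\infty}\ls h^{3/2}\mathsf d^{1/2}$. In case (A) of Lemma \ref{dens},
constancy of $c$ near $0,\pi$ was used only to obtain the factor $u_c$. Integrate
that identity in $x$. The corrections are $O(\|u\|_{\ell^3}^3)$, and the direct
contribution of $\mathsf r$ is at most $C\int\|\sin D\,u\|\|\mathsf r(u)\|\,d\tau$.
By \eqref{str}, $\int\|\mathsf r(u)\|\,d\tau\ls Th^{5/2+2\iota}\le h^{3/2}\delta^{1/2}$.
Therefore
\[
h^{-3}\big|\|c(D)u(\tau)\|^2-\|c(D)u(0)\|^2\big|
\ls h^{3/2}\mathsf d^{1/2}+\delta+\delta^{1/2}\mathsf d.
\]
Take $c=1$ and $c=\cos$, subtract, and use \eqref{e0}. This gives
$\mathsf d\ls\e$, and all the claims follow.
\end{proof}

\section{Normal form and remainder estimates}\label{s4}

\begin{proposition}[Normal form]\label{nf}
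For $0\le t\le T$ there are real Schwartz functions $q(t)$ such that
\begin{equation}\label{qeq}
q_t=-q'''+6qq'+\X(q)+F+\J\eta+\J\pa^{-1}\J G,
\end{equation}
where $F,\eta',G$ are Schwartz and
\begin{equation}\label{rem}
\int_0^T\|F\|_{H^{-1}}\ls\frac\delta T,\qquad
\int_0^T\big(\|\eta\|_{L^2+L^\infty}+\|\eta'\|_{H^{-1}}\big)\ls h^3T^{1/2},\qquad
\int_0^T\|G\|\ls h^4T.
\end{equation}
There are diffeomorphisms $Y_t$ of $\R$, with $Y_t'\sim1$, such that
\begin{gather}
\|q\circ Y_t-U\|+h\|q\|_{H^1}\ls\e,\qquad\|q\|^2\le\|w(0)\|^2+C\e^2,\label{q1}\\
\|q\circ Y_t-U\|_{H^{-2}}+\|Y_t'-1\|\ls h^2,\label{q2}\\
Y_t-Y_0=S_t+O(\delta),\qquad
S_t(X)=\frac\ep2\int_{X/\ep}^{X/\ep+2\tau}\chi(D)\check u(0)\,dx=O(\delta^{1/2}).\label{shift}
\end{gather}
If the data are bounded in $H^2$, so is $q(0)$.
\end{proposition}

\begin{proof}
We work on the lattice scale. Put $\Theta^+=\pa^{-1}\chi(D)u$,
$\Theta^-=\pa^{-1}\chi(D)\check u$ and
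\[
y=Y(\tau,x)=x+\Theta,\qquad\Theta=c_0\Theta^++\tfrac12\Theta^-,
\]
where $c_0$ will be chosen. We identify functions of $x$ and of $y$ through $Y$.
Then $\pa_y=Y_x^{-1}\pa_x$, and the time derivative at fixed $y$ is
$\mathcal D=\pa_\tau-\Theta_\tau\pa_y$. Forms are defined in $x$, while $\K$ and
$\J$ act in $y$. In Steps 1--3 we omit $\mathsf r$ when differentiating $u$. It is
restored in Step 5.

Call a function \emph{expandable} if it is a sum of forms of degrees $1$ to $4$
and a term $\OO_5$. Both $\Theta_x$ and $\Theta_\tau$ are expandable, with even
symbols. Products and $y$-derivatives of expandable functions are expandable, and
so is $\mathcal Dm[u]$. Each derivative reverses parity. Translation by $s$ in
$y$ is translation by $\tilde s$ in $x$, where
$\tilde s+\Theta(x+\tilde s)-\Theta(x)=s$. By Taylor's formula it preserves
expandability, with bounds polynomial in $s$. Hence the operators
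$\int K(s)\prod f_i(y+s_i)\,ds$ with even, rapidly decreasing $K$ preserve
expandability and parity. By \eqref{Kn}, so does $\mathcal G$. We perform finitely
many such operations, so all symbols are supported in $|\xi|\ls\xi_0$, and we fix
$\xi_0$ small accordingly.

\step{Step 1. Quadratic terms.}
Let $\q_0=\chi(D)u$. Then $\mathcal D\q_0-\K(\q_0)$ has no linear term. Let $m$ be
its quadratic symbol. To compute $m(\theta_0,\xi)$ for $\theta_0=0$ or $\pi$, we
may take $\Theta_x$ constant, with $\Theta_\tau=-\Theta_x$ or $\Theta_\tau=\Theta_x$
respectively. Using \eqref{u} and $\int K_2=\frac12$, we find
\begin{align*}
2m(0,\xi)&=i\chi(\xi)\big\{\sin\xi-\xi k_0(\xi)+c_0\xi(1-\cos\xi)\big\},\\
2m(\pi,\xi)&=i\chi(\xi)\big\{\sin\xi-\tfrac12\xi(1+\cos\xi)\big\},
\end{align*}
where $k_0$ is smooth and even, with $k_0(0)=1$. The second bracket is $O(\xi^3)$.
Choose $c_0$ so that the first is $O(\xi^5)$.

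We can then choose an even $b\in C_c^\infty$ such that replacing $\K$ by
\[
\K^\sharp(f)=\K(f)-\tfrac12\J_f\,\pa_y^2\,b(D_y)(f^2)
\]
cancels $m(0,\xi)$. The value $m(\pi,\xi)$ is matched by $\pa_y^3H_0$, where $H_0$
is an even quadratic form with one input near $0$ and one near $\pi$. By Lemma
\ref{div}(1) and \eqref{hom}, adding a quadratic form to $\q_0$ gives $\q_1$ such
that $\mathcal D\q_1-\K^\sharp(\q_1)-\pa_y^3H_0$ begins at degree three. Let
$m^{(1)}$ be its cubic symbol.

\step{Step 2. The Kodama correction.}
Write the quadratic and cubic symbols of $\K^\sharp$ as $-iN_2$ and $-iN_3$. Near
the origin,
\[
N_2=\xi\,n(\theta_1,\theta_2),\qquad
\frac{N_2}\Omega=\frac{k(\theta_1,\theta_2)}{\theta_1\theta_2},
\]
where $n,k$ are smooth, even and symmetric, $n(0)=-\frac12$ and $k(0)=-1$. For an
even real $a\in C_c^\infty$ with $a(0)=1$, let $\Psi(f)=a(D_y)f+Q_a(f,f)$, where
\[
Q_a=\big(a(\theta_1)a(\theta_2)-a(\theta_1+\theta_2)\big)N_2/\Omega.
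\]
This symbol is smooth, and we cut it off outside the frequencies that occur. The
field $E=d\Psi\cdot\K^\sharp-\K^\sharp\circ\Psi$ has no linear or quadratic term at
those frequencies.

We compute its cubic symbol $E_3$ on the resonant set. Let $f$ be a free wave, and
consider the formal substitution $f\mapsto f+(N_2/\Omega)(f,f)$. It solves
$\pa_\tau\q=\K^\sharp(\q)$ up to a cubic residual $i\mathcal T$, where
\[
\mathcal T=N_3+\tfrac23\sum_iN_2(\theta_i,\xi-\theta_i)\,
\frac{k(\theta_j,\theta_l)}{\theta_j\theta_l},\qquad\{i,j,l\}=\{1,2,3\}.
\]
Up to a cubic term, $\Psi$ maps the substitution for $f$ to the one for $a(D)f$.
That cubic term changes the residual by a multiple of $\Omega$. All these symbols
are smooth when no $\theta_i$ vanishes. Comparing residuals gives
\[
E_3(\xi,\theta,-\theta)=i\,a(\xi)\big(a(\theta)^2-1\big)\mathcal T(\xi,\theta,-\theta).
\]
At this point the term $i=1$ of the sum is
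$-\xi\,n(\xi,0)k(\theta,-\theta)/\theta^2$. The terms $i=2,3$ add up to
$(f_0(\xi,\theta)-f_0(\xi,-\theta))/\theta$, with
$f_0=n(-\theta,\xi+\theta)k(\xi,\theta)$. This is smooth and odd in $\xi$. Hence
\[
\mathsf t(\theta)=\theta^2\,\pa_\xi\mathcal T(\xi,\theta,-\theta)|_{\xi=0}
\]
is smooth and even, and $\mathsf t(0)=-\frac13$. For small $\theta$ we define $a$ by
\[
a(\theta)^2=1+i\theta^2\,\mathsf t(\theta)^{-1}\,
\pa_\xi m^{(1)}(\xi,\theta,-\theta)|_{\xi=0}.
\]
Put $\q_2=\Psi(\q_1)$, and let $H_2$ be the quadratic part of $-2a(D_y)H_0$. By
the chain rule, $\mathcal D\q_2-\K^\sharp(\q_2)-\J_{\q_2}H_2$ is expandable and
begins at degree three. Every term involving $H_0$ has an input near $\pi$. So near
the origin the cubic symbol is $a(\xi)m^{(1)}+E_3$. By the choice of $a$, it
satisfies the extra hypothesis of Lemma \ref{div}(2).

\step{Step 3. Cubic and quartic terms.}
Decompose this symbol by Lemma \ref{div}(2). Remove $\Omega m_1$ by adding a cubic
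form to $\q_2$. Represent the other three pieces by $\J H_3$, $\pa_yK_3$ and
$m_\pi[u]/Y_x$. The residual now begins at degree four and is odd. Apply Lemma
\ref{div}(3) and add a quartic form. We obtain $\q=(a\chi)(D)u+\OO_2$ with
\begin{equation}\label{pre}
\mathcal D\q=\K(\q)+\J_\q\big(H_2+H_3-\tfrac12\pa_y^2\mathsf G\big)
+\pa_y(K_3+K_4)+\frac{m_\pi[u]}{Y_x}+F_4+\OO_5.
\end{equation}
Here $\mathsf G=b(D_y)(\q^2)$ and subscripts indicate degrees. The forms $H_2,K_3$
are transversal, and $F_4$ is null.

\step{Step 4. Three left-moving waves.}
We remove $m_\pi[u]$. Let $\alpha_i=\theta_i-\pi$, and decompose dyadically:
\[
m_\pi=m^0+\sum_{h\le\nu\le\nu_0}(m_\nu'+m_\nu'').
\]
Here $m^0$ is supported in $|\alpha|\ls h$ and has size $O(h^3)$. The other pieces
are supported in $\max|\alpha_i|\sim\nu$ and have size $O(\nu^3)$. We require
$|\xi|\le\frac1{10}\max|\alpha_i|$ on the support of $m'_\nu$, and $|\xi|\sim\nu$
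on that of $m''_\nu$.

On the support of $m_\nu''$ we have $|\Omega|\sim\nu$. Put
$\w_2=\sum_\nu(im_\nu''/\Omega)[u]$. Its pieces have size $O(\nu^2)$ and output
frequency comparable to $\nu$. Therefore $\|\w_2\|\ls\|u\|_{\ell^6}^3$ and
\[
(\pa_\tau+i\sin D)\w_2=\textstyle\sum_\nu m_\nu''[u]+\pa_xK',\qquad
\|K'\|_{L^1_{\tau,x}}\ls Th^4.
\]

For the other pieces, solve the damped equation
\[
(\pa_\tau+i\sin D+h^3)\w_1=m^0[u]+\textstyle\sum_\nu m_\nu'[u],\qquad\w_1(0)=0.
\]
On the support of $m'_\nu$ we have $\min|\alpha_i|\le\frac35\max|\alpha_i|$. So
$m'_\nu$ is a sum of boundedly many pieces, each containing a pair of inputs covered
by Proposition \ref{bil}(B) for $\check u$. Test Duhamel's formula against a free
wave, and pair that wave with the third input by \eqref{free}. On each interval $I$
of length $h^{-3}$, the forcing then contributes at most $h^{3/2}\beta_I$ to
$\|\w_1\|$, where
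\[
\Big(\sum_I\beta_I^2\Big)^{1/2}\ls h^3\|u\|_{L^4}^2+\sum_\nu\nu^3\cdot h^3\nu^{-5/2}\ls h^3.
\]
These contributions decay exponentially on the time scale $h^{-3}$. So
$\w=\w_1+\w_2$ satisfies
\begin{equation}\label{w}
\|\w\|_{L^\infty_\tau L^2_x}\ls h^{9/2},\qquad\|\w\|_{L^2_{\tau,x}}\ls h^3.
\end{equation}

Put $\tilde\w=\w/Y_x$ and $\tilde\q=\q-\tilde\w$. We have
$\mathcal D\tilde\w=\w_\tau/Y_x-\pa_y(\Theta_\tau\tilde\w)$. So in the equation for
$\tilde\q$, the terms $\K(\q)+m_\pi[u]/Y_x$ of \eqref{pre} become
\[
\K(\tilde\q)+\frac{h^3\w_1}{Y_x}
+\pa_y\Big\{\mathcal G(\q)-\mathcal G(\tilde\q)+\frac{\sin D_x}{D_x}\w
+\Theta_\tau\tilde\w-K'\Big\}.
\]
The linear part of $\mathcal G(\q)-\mathcal G(\tilde\q)$ is
$-\frac12\int_{y-1}^{y+1}\tilde\w\,dy$. It cancels
$\frac{\sin D_x}{D_x}\w=\frac12\int_{x-1}^{x+1}\w\,dx$, up to an $\OO_1$ change of
the endpoints. Hence the expression in braces has $L^1_{\tau,y}$ norm at most
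$C\|u\|_{L^2}\|\w\|_{L^2}+CTh^4\ls T^{1/2}h^3$.

\step{Step 5. Collecting and rescaling.}
Replacing $\J_\q$ by $\J=\J_{\tilde\q}$ in \eqref{pre} produces an error with $L^1$
norm $O(\|\w\|_{L^2}\|u\|_{L^4}^2)=O(Th^5)$. Next,
\[
-\tfrac12\pa_y^2\mathsf G=\pa^{-1}\J\mathsf G-\tilde\q\,\mathsf G
-\pa^{-1}(\tilde\q\,\pa_y\mathsf G).
\]
By Lemma \ref{div}(4), $\q\,\pa_y\mathsf G$ is the sum of $\pa_y\OO_3$, a null cubic
form and $\OO_4$. We arrive at
\[
\mathcal D\tilde\q=\K(\tilde\q)+\mathsf F_1+\mathsf F_2+\pa_y\mathsf K
+\J(\mathsf H+\pa^{-1}\mathsf L)+\J\pa^{-1}\J\mathsf G,
\]
with $\mathsf F_2=h^3\w_1/Y_x$. Lemma \ref{local}, Proposition \ref{bil} and
\eqref{w} give the following space-time bounds.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
&\mathsf F_1&\mathsf F_2&\mathsf K&\mathsf H&\mathsf L&\mathsf G\\\hline
\text{norm}&L^1&L^2&L^1&L^2&L^1&L^2\\
\text{bound}&Th^5&h^6&T^{1/2}h^3&h^3&Th^3&T^{1/2}h^2\\
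\text{weight }k&5&5&4&2&3&0\\
\text{rescaled bound}&Th^4&T^{1/2}h^3&T^{1/2}h^3&T^{1/2}h^3&Th^4&Th^4
\end{array}
\]
To obtain the last row, set
\[
q(t,X)=\ep^{-2}\tilde\q\big|_{y=\tau+X/\ep},\qquad
Y_t(X)=X+\ep\,\Theta(\tau,\tau+X/\ep).
\]
A quantity of weight $k$ is multiplied by a constant times $h^{-k}$. Its
$L^1_tL^1_X$ norm is then $O(h^{4-k})$ times its $L^1_{\tau,y}$ norm. Its
$L^1_tL^2_X$ norm is $O(T^{1/2}h^{2-k})$ times its $L^2_{\tau,y}$ norm.

We now restore $\mathsf r$. Through the linear part of $\q$ it contributes
$\pa_y\OO_{3+\iota}$, and all its other contributions are $\OO_{4+\iota}$. By
\eqref{str}, after rescaling these are $O(Th^{2+2\iota})=O(\delta/T)$ in
$L^1_tH^{-1}$. Finally, use $L^1\subset H^{-1}$ and apply \eqref{split} to the term
coming from $\pa_y\mathsf K$. Since $Th^4\le T^{1/2}h^3\le\delta/T$, this proves
\eqref{qeq} and \eqref{rem}.

\step{Step 6. The remaining bounds.}
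We have $\tilde\q=(a\chi)(D)u+\OO_2-\tilde\w$. After rescaling, $\tilde\w$ is
$O(h^3)$ in $L^2$. The term $\OO_2$ is $O(h^2)$ in $L^1$, and it is $O(\e^2)$ in
$L^2$ by Lemma \ref{cons}. Each derivative costs $h^{-1}$. Moreover
$Y_x=1+O(\e^2)$, $a-1=O(\theta^2)$ and
$(a\chi)^2-\mathbf 1_{|\theta|<\pi/2}=O(\sin^2\theta)$. So Lemma \ref{cons} gives
\eqref{q1} and \eqref{q2}. For $H^2$ data we have $\|u(0)\|_{\ell^\infty}\ls h^2$,
which gives the $H^2$ bound for $q(0)$.

By \eqref{u},
$(\pa_\tau+\pa_x)\Theta^+=(1-\frac{\sin D}D)\chi(D)u+\OO_2$, and similarly for
$(\pa_\tau-\pa_x)\Theta^-$. After applying $P_{\le h}$, the right-hand sides are
$O(h^4)$ in $L^\infty$. Also $\|(1-P_{\le h})\Theta^\pm\|_{L^\infty}\ls h$. Hence
$\Theta^\pm(\tau,x)=\Theta^\pm(0,x\mp\tau)+O(hT)$. This proves \eqref{shift}; the
bound on $S_t$ is the Cauchy--Schwarz inequality.
\end{proof}

\section{Uniform bounds for the linearized KdV flow}\label{s5}

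\begin{proposition}[Linear growth]\label{stab}
Let $q$ be a real Schwartz solution of \eqref{kdv} with $\|q\|\ls1$. Let $\gamma$
and $v=\gamma'$ be real solutions of \eqref{lin}, with $v$ Schwartz. For $T\ge1$
and $0\le t\le T$, we can write $\gamma(t)=\gamma(0)+\gamma_1+\gamma_2$ so that
\begin{equation}\label{stab1}
\|v(t)\|_{H^{-1}}+\|\gamma_1\|_{L^\infty}+\|\gamma_1'\|+T^{1/2}\|\gamma_2\|
\ls T\|v(0)\|_{H^{-1}}.
\end{equation}
If $\|q(0)\|_{H^2}\ls1$, then also $\|\gamma_2\|_{H^{1/2}}\ls T\|v(0)\|$.
\end{proposition}

By the KdV scaling we may assume that $\|q\|$ is small, so that
$L=-\pa^2+q\ge-\frac12$. Put
\[
\sigma=1/T,\qquad k=\lambda+i\sigma,\qquad z=k^2-1,\qquad\lambda\in\R.
\]
Let $\psi_\pm$ solve $L\psi=z\psi$, decay at $\pm\infty$, and satisfy
$\psi_+\psi_-'-\psi_+'\psi_-=1$. With $\ell_0=1$ and $\ell_\pm=\pa\pm ik$, define
\[
\Gamma_{ij}(x,y)=(\ell_i\psi_+)(\max\{x,y\})\,(\ell_j\psi_-)(\min\{x,y\}).
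\]
Thus $\Gamma_{00}$ is the Green's function. The next lemma is proved in the appendix.

\begin{lemma}[Key resolvent estimate]\label{key}
For $j\in\{0,+,-\}$,
\[
\sup_x\iint|\Gamma_{jj}(x,y)|^2\,dy\,d\lambda\ls\sigma^{-1}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{stab}]
Let $\Phi_{ij}=\ell_i\psi_+\overline{\ell_j\psi_-}$, $\Phi=\Phi_{00}$ and
$W=\psi_+'\bar\psi_--\psi_+\bar\psi_-'$. In this proof $\hat f(\lambda)$ denotes
$\la f,\Phi\ra$. Put
\[
A=\Phi_{-0}+\Phi_{0+}=\Phi'-2i\lambda\Phi,\qquad
B=\Phi_{-0}-\Phi_{0+}=W+2\sigma\Phi.
\]
The Lax equation reads $\pa_t\psi_\pm=(2q+4z)\psi_\pm'-q'\psi_\pm\pm c\,\psi_\pm$,
with $c$ independent of $x$. Together with $L\psi_\pm=z\psi_\pm$, it gives
\begin{equation}\label{ids}
\begin{gathered}
W'=-4i\sigma\lambda\Phi,\qquad\J\Phi=2(\re z)\Phi'-2i\sigma\lambda W,\\
\Phi_t=-\Phi'''+6q\Phi'+12i\sigma\lambda W+2i(\im c)\Phi.
\end{gathered}
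\end{equation}
Call a family $\Xi(x,\lambda)$ \emph{good} if
$\|\la f,\Xi\ra\|_{L^2_\lambda}\ls\sigma^{-1/2}\|f\|$ for all $f$.

\step{Step 1. Contour identities.}
We claim that $\Phi_{ij}$ is good for
\[
(i,j)=(0,0),\ (-,-),\ (+,+),\ (-,0),\ (0,+),\ (-,+).
\]
The function $S(x,y)=\psi_-(x)\psi_+(y)-\psi_+(x)\psi_-(y)$ is entire in $k$. Let
$S_{ji}$ be obtained by applying $\ell_j$ in $x$ and $\ell_i$ in $y$. For $x>y$,
\[
\Phi_{ij}(x)\overline{\Phi_{ij}(y)}
=\Gamma_{ij}\overline{\Gamma_{ji}}+\Gamma_{ij}\overline{S_{ji}}.
\]
The last product extends analytically to $\im k\ge\sigma$, because on our line
$\overline{S_{ji}(k)}=\overline{S_{ji}(\bar k+2i\sigma)}$.

For Schwartz $q$, the Jost asymptotics give $\psi_\pm'/\psi_\pm=\pm ik+O(1/k)$,
uniformly in $x$, for large $k$ in the upper half-plane. Remove the exponential
factors, whose product is bounded for fixed $x,y$. Then the pair
$(\Gamma_{ij},S_{ji})$ is of order $(k^{-1},k^{-1})$ in the first three cases,
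$(k^{-2},1)$ in the next two, and $(k^{-3},k)$ in the last. So the product is
$O(k^{-2})$, and its $\lambda$-integral vanishes by Cauchy's theorem. Since
$|\Gamma_{ij}\Gamma_{ji}|=|\Gamma_{ii}\Gamma_{jj}|$, Lemma \ref{key} and Schur's
test prove the claim. Because $2ik=\ell_+-\ell_-$, the families
$\Phi,W,\la\lambda\ra A,\la\lambda\ra B$ are all good.

Similarly, for $x>y$ and $\Gamma=\Gamma_{00}$,
\[
W(x)\overline{\Phi(y)}=(\Gamma_x\bar\Gamma-\Gamma\bar\Gamma_x)
+(\Gamma_x\bar S-\Gamma\bar S_x).
\]
The first bracket is odd in $\lambda$. The second extends analytically and equals
$-\frac i{2k}e^{-2\sigma(x-y)}+O(k^{-2})$. By reflection, for all $x\ne y$,
\[
\int W(x)\overline{\Phi(y)}\,d\lambda=-\frac\pi2e^{-2\sigma|x-y|}.
\]
For Schwartz $v$, the function $\hat v$ decays rapidly, by integration by parts.
Let $\mathcal R=(4\sigma^2-\pa^2)^{-1}$, $v_1=-\mathcal Rv'$ and
$v_2=2\sigma\mathcal Rv$. For real $v$, the last identity and \eqref{ids} give
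\begin{equation}\label{inv}
v=v_1'+2\sigma v_2,\qquad
v_1=-\frac{2i}\pi\int\lambda\Phi\,\bar{\hat v}\,d\lambda,\qquad
v_2=-\frac1\pi\int W\,\bar{\hat v}\,d\lambda.
\end{equation}
In particular,
\begin{equation}\label{planch}
\int\lambda\hat f\,\bar{\hat v}\,d\lambda=-\frac{\pi i}2\la f,\mathcal Rv'\ra.
\end{equation}

\step{Step 2. Bounds for the transform.}
Let $f$ be real and Schwartz. By the definition of $A$,
\begin{equation}\label{inter}
2i\lambda\hat f=-\widehat{f'}-\la f,A\ra.
\end{equation}
Multiply by $\lambda\bar{\hat f}$, integrate, and use \eqref{planch}. This gives
$\|\lambda\hat f\|^2\ls\sigma^{-1}\|f\|^2$. Thus $\lambda\Phi$, $\Phi'$ and
$\lambda W$ are good. By \eqref{inv} and duality,
\begin{equation}\label{two}
\|\hat v\|\ls\sigma^{-1/2}\|v\|_{H^{-1}},\qquad
\|v_1\|+\|v_2\|\ls\sigma^{-1/2}\|\hat v\|.
\end{equation}

We also need the refinement
\begin{equation}\label{ref}
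\|\lambda\hat v\|\ls\|v\|+\sigma^{-1/2}\|v\|_{H^{-1}}.
\end{equation}
Writing $v=f+f'$, it suffices to bound $\|\lambda\widehat{f'}\|$. By \eqref{inter},
\[
\|\lambda\widehat{f'}\|^2\ls\sigma^{-1}\|f\|^2
+\Big|\int\lambda^3\widehat{f'}\,\bar{\hat f}\,d\lambda\Big|.
\]
By \eqref{ids}, $2\lambda^2\widehat{f'}$ is the transform of
$\J f+2(1+\sigma^2)f'$, minus $2i\sigma\la f,\lambda W\ra$. So by \eqref{planch}
the last integral is at most
\[
C\|f\|_{H^1}^2+C\Big|\int q\,(f'\mathcal Rf'-f\mathcal Rf'')\Big|
\ls\|f\|_{H^1}^2+\sigma^{-1}\|f\|^2,
\]
where we used $\|\mathcal Rf'\|_{L^\infty}\ls\sigma^{-1/2}\|f\|$. This proves
\eqref{ref}.

\step{Step 3. Time evolution.}
From \eqref{ids}, \eqref{inv} and \eqref{inter},
\[
\la v,W\ra=4i\sigma\lambda\hat v_1+2\sigma\la v_2,W\ra
=2\sigma\big(\la v_2,B\ra-\la v_1,A\ra-\hat v\big).
\]
For a solution of the linearized equation, \eqref{ids} therefore gives
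\[
\pa_t\hat v=i(2\im c-24\sigma^2\lambda)\hat v
+24i\sigma^2\big(\la v_2,\lambda B\ra-\la v_1,\lambda A\ra\big).
\]
The first term only rotates the phase. The second has norm $O(\sigma\|\hat v\|)$,
by \eqref{two} and goodness. Since $\sigma T=1$, Gr\"onwall's inequality yields
\[
\|\hat v(t)\|\ls T^{1/2}\|v(0)\|_{H^{-1}}.
\]
By \eqref{two}, this bounds $\|v(t)\|_{H^{-1}}$ as claimed. By \eqref{inv} and the
dual of \eqref{ref},
\begin{equation}\label{v1}
\|P_{\le\sqrt T}\,v_1\|_{H^1}+T^{1/2}\|(1-P_{\le\sqrt T})v_1\|\ls T\|v(0)\|_{H^{-1}}.
\end{equation}

\step{Step 4. The primitive.}
We have $\gamma=v_1+\Pi\gamma$, where $\Pi=4\sigma^2\mathcal R$ has the kernel
$\sigma e^{-2\sigma|x|}$, and $(\Pi\gamma)'=2\sigma v_2$. Put
$\gamma_2=(1-P_{\le\sqrt T})(v_1(t)-v_1(0))$. By \eqref{v1}, it remains to bound
$\Pi(\gamma(t)-\gamma(0))$ in $L^\infty$.

Let $m$ be the small $H^1$ solution of $m'+2m+m^2=q$, and let $\mu$ solve
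$\mu'+2(1+m)\mu=v$. Then $\|\mu\|_{H^j}\sim\|v\|_{H^{j-1}}$ for $0\le j\le1$. With
$\mathsf U=12m+6m^2$, the Gardner transformation gives
\[
m_t=-m'''+\mathsf Um',\qquad\mu_t=(-\mu''+\mathsf U\mu)'.
\]
Also $\gamma=\gamma(-\infty)+\mu+2\pa^{-1}(m\mu)+2\pa^{-1}\mu$, and
$\gamma(-\infty)$ is constant in time. After applying $\Pi$, the second and third
terms are $O(\|\mu\|)$ in $L^\infty$. The time derivative of the fourth is
$O(\sigma\|\mu\|)$. This proves \eqref{stab1}.

Finally, let $\|q(0)\|_{H^2}\ls1$ and $\|v(0)\|=1$, and put
$\mathsf A=\sup_{t\le T}\|v(t)\|$. The KdV conservation laws give
$\|\mathsf U_t\|\ls1$. Hence, by \eqref{v1} and interpolation,
\[
\frac d{dt}\int(\mu'^2+\mathsf U\mu^2)=\int\mathsf U_t\mu^2
\ls\|v\|_{H^{-3/4}}^2\ls T^2+T^{3/4}\mathsf A^{1/2}.
\]
So $\mathsf A\ls T^{3/2}$. Interpolating $\|\gamma_2\|\ls T^{1/2}$ with
$\|\gamma_2\|_{H^1}\ls\mathsf A$ gives the last claim.
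\end{proof}

\section{KdV approximation and optimality}\label{s6}

\begin{proposition}\label{core}
In addition to the standing assumptions, suppose that $\e\ge\delta^{2/5}$ or that
the data are bounded in $H^2$. Then $\|U(t_*)-w(t_*)\|\ls\e$.
\end{proposition}

Let $q$ and $Y_t$ be as in Proposition \ref{nf}, and put
\[
\kappa=\delta^{-1/5},\qquad\vk=\delta^{-1/4},\qquad M=\delta^{-1/2}\e\ge1.
\]
Note that $\delta M\le\delta M^2=\e^2$. For $0\le\rho\le1$, let
$Z_\rho=\mathrm{id}+\rho P_{\le1}(Y_0-\mathrm{id})$, and write $Z=Z_1$. By
\eqref{q2}, $\|Z-Y_0\|_{L^\infty}$ and every Sobolev norm of $Z'-1$ are $O(h^2)$.
Define
\[
\psi_0=P_{\le\kappa}w(t_*),\qquad\psi_\rho=\psi_0\circ Z_\rho^{-1},\qquad\psi=\psi_1.
\]
By \eqref{e},
\begin{equation}\label{psi}
\|w(t_*)-\psi_0\|\ls\e,\qquad
\|\psi_\rho\|_{H^j}\ls M\max\{1,\kappa^{j-5/2}\}.
\end{equation}

\subsection{First reduction: the initial data}

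\begin{lemma}\label{first}
We have $\|\mathcal U_{t_*}q(0)-\psi\|\ls\e$.
\end{lemma}

\begin{proof}
Join $w(0)$ to $q(0)$ by the path
\[
q_\rho=\big\{(1-\rho)w(0)+\rho\,q(0)\circ Z\big\}\circ Z_\rho^{-1},\qquad
q_\rho^*=\mathcal U_{t_*}q_\rho.
\]
By \eqref{e0}, \eqref{q1} and the KdV conservation laws,
$\|q^*_\rho\|_{H^1}\ls\e/h$. By \eqref{Uclose}, \eqref{q2} and a change of
variables, $\|q(0)\circ Z-w(0)\|_{H^{-2}}\ls h^2$. Let
$\vartheta=(\pa_\rho Z_\rho)\circ Z_\rho^{-1}$. All Sobolev norms of $\vartheta'$
are $O(h^2)$. So by \eqref{split},
\[
\pa_\rho q_\rho=-\vartheta q_\rho'+O_{H^{-2}}(h^2)=\J(\eta-\vartheta)+F_0,\qquad
\|\eta\|_{H^1}+\|F_0\|_{H^{-1}}\ls h^2.
\]
Proposition \ref{stab} and the recursion relations give
\[
\pa_\rho q^*_\rho=\J(-\vartheta+\gamma_1+\gamma_2)+O_{H^{-1}}(\delta),\qquad
\|\gamma_1\|_{L^\infty}+\|\gamma_1'\|\ls\delta,\qquad\|\gamma_2\|\ls h^2T^{1/2}.
\]

We differentiate $\la q^*_\rho,\psi_\rho\ra$. Since
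$\pa_\rho\psi_\rho=-\vartheta\psi_\rho'$, the terms containing $\vartheta$ add up
to $\la\frac12\vartheta'''-q^*_\rho\vartheta',\psi_\rho\ra=O(h^2)$. Therefore
\[
|\pa_\rho\la q_\rho^*,\psi_\rho\ra|\ls\delta\|\psi_\rho\|_{H^2}
+\|q^*_\rho\|_{H^1}\|\psi_\rho\|_{H^1}\|\gamma_2\|+|\la\psi_\rho''',\gamma_2\ra|.
\]
The first two terms are $O(\e^2)$. If $\e\ge\delta^{2/5}$, then $M\ge\kappa^{1/2}$,
and the third is $O(\kappa^{1/2}M\delta)=O(\e^2)$. If the data are bounded in
$H^2$, then $\|\gamma_2\|_{H^{1/2}}\ls\delta$, and the third is $O(M\delta)$.

Hence $\la q_1^*,\psi\ra=\la w(t_*),\psi_0\ra+O(\e^2)$. We also have
$\|\psi\|^2=\|\psi_0\|^2+O(h^2)$, and $\|q_1^*\|^2\le\|w(t_*)\|^2+C\e^2$ by
\eqref{q1}. Expanding the square gives
$\|q_1^*-\psi\|^2\le\|w(t_*)-\psi_0\|^2+C\e^2$.
\end{proof}

\subsection{Second reduction: the evolution}

\begin{lemma}\label{sec}
Let $q^*(t)=\mathcal U_{t_*-t}\,q(t)$. Then
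$\mathsf D:=\sup_{0\le t\le t_*}\|q^*(t)-\psi\|\ls\e$.
\end{lemma}

\begin{proof}
The $L^2$ norm of $q$ does not control $\la\psi,\X(q)\ra$ to order $h^2$. We
therefore replace $\la\psi,q\ra$ by a nearby nonlinear functional.

\step{Step 1. The functional.}
Let $\|q\|+h\|q\|_{H^1}\ls1$. Since $\vk$ is large, the equations
$(2\vk\pm\pa)m_\pm+m_\pm^2=q$ can be solved by contraction. The maps
$q\mapsto(2\vk\pm\pa)m_\pm$ are bounded and Lipschitz in $L^2$, with constants
$O(1)$. Put
\[
\mathsf m=\tfrac12(m_++m_-)=2\vk(4\vk^2-\pa^2)^{-1}q+\mathsf m_2,\qquad
\mathsf m_2=-\tfrac12\textstyle\sum_\pm(2\vk\pm\pa)^{-1}m_\pm^2.
\]
Then
\begin{equation}\label{m}
\|(4\vk^2-\pa^2)\mathsf m\|\ls\vk,\qquad\|\mathsf m_2\|_{L^1}\ls\vk^{-3},
\end{equation}
and the same bounds hold for the Lipschitz constants with respect to $q\in L^2$.
Define
\[
\tilde\psi=(4\vk^2-\pa^2)\psi/(2\vk),\qquad\Lambda(q)=\la\tilde\psi,\mathsf m\ra.
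\]
By \eqref{psi}, $\|\tilde\psi\|_{H^2}\ls\vk M$, and
$\|\pa^j\tilde\psi\|_{L^\infty}\ls\vk^jM$ for $j=1,2,3$. Hence
\begin{equation}\label{Lam}
\Lambda(q)-\la\psi,q\ra\ \text{ is Lipschitz in $L^2$ with constant }O(\vk^{-2}M)=O(\e).
\end{equation}
The gradient of $\Lambda$ is $\phi=\frac12(\phi_++\phi_-)$, where
\[
\phi_\pm=\psi\pm\psi'/(2\vk)-2(2\vk\mp\pa)^{-1}(m_\pm\phi_\pm).
\]
Using $\|m_\pm\|\ls\vk^{-1}$, $\|m_\pm\|_{H^1}\ls1$ and $\|m_\pm\|_{H^2}\ls h^{-1}$,
we get
\begin{equation}\label{phi}
\|\phi\|_{H^2}\ls M,\qquad\|\phi\|_{H^3}\ls M/h,\qquad\|\phi-\psi\|\ls\vk^{-2}M.
\end{equation}
Direct substitution shows that the variation $(\J+2\vk^2\pa)\eta$ of $q$ induces the
variations $((\vk+m_\pm)\eta)'\mp\frac12\eta''$ of $m_\pm$. Thus
\begin{equation}\label{var}
\la\phi,(\J+2\vk^2\pa)\eta\ra=-\la\tilde\psi',(\vk+\mathsf m)\eta\ra.
\end{equation}
Equivalently,
$\la\phi,\J\eta\ra=\la\vk\tilde\psi-2\vk^2\phi,\eta'\ra-\la\mathsf m\tilde\psi',\eta\ra$.
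With \eqref{m} and \eqref{phi}, this gives the two bounds
\begin{equation}\label{pair}
|\la\phi,\J\eta\ra|\ls\vk^2M\big(\|\eta'\|_{H^{-2}}+\|\eta\|_{H^{-1}+L^\infty}\big),
\qquad|\la\phi,\J\eta\ra|\ls\frac{\vk^2M}h\|\eta\|_{H^{-2}}.
\end{equation}

\step{Step 2. The commuting term.}
By \eqref{qeq} and Lemma \ref{X},
\[
\frac d{dt}\Lambda(q^*)=\la\phi,\X(q^*)\ra
+\big\la\phi,d\mathcal U_{t_*-t}(q)\big(F+\J\eta+\J\pa^{-1}\J G\big)\big\ra,
\]
where $\phi$ is evaluated at $q^*$. Consider $\la\phi,\X(q)\ra$ as a function of
$q$. Its linear part has norm $O(h^2\|\psi\|_{H^5})=O(h^2\vk^2M)$, because
$\kappa^{5/2}=\vk^2$. By \eqref{beta} and \eqref{var}, its nonlinear part is
\[
-h^2\big\la\tilde\psi',\ \beta_0\mathsf m_2+\mathsf m\,\beta_1(D)q
+(\vk+\mathsf m)\beta_2(q)\big\ra.
\]
Move $\beta_1(D)$ onto $\tilde\psi'\mathsf m$. By \eqref{m}, each term is Lipschitz
in $L^2$ with constant $O(h^2\vk^2M)$. At $q=\psi$, the identity
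$\la\psi,\X(\psi)\ra=0$ and \eqref{phi} give
\[
|\la\phi,\X(\psi)\ra|\ls\vk^{-2}M\cdot h^2\|\psi\|_{H^5}\ls h^2M^2.
\]
Since $h^2T\le\delta$, we conclude that
$\int_0^{t_*}|\la\phi,\X(q^*)\ra|\,dt\ls\e^2+\e\mathsf D$.

\step{Step 3. The remainders.}
By Proposition \ref{stab} and \eqref{rem}, $F$ contributes $O(\delta M)$ after
integration in $t$.

The term $\J\eta$ is transported to $\J\gamma$, where $\gamma$ is the adjoint
solution with data $\eta$. By \eqref{stab1} and \eqref{pair}, it contributes
$O(\vk^2M\,h^3T^{3/2})=O(\delta M)$.

The last term is transported to $\J\pa^{-1}\J(\gamma_1+\gamma_2)$, where
\[
\|\gamma_1\|_{L^\infty}+\|\gamma_1'\|\ls T\|G\|,\qquad\|\gamma_2\|\ls T^{1/2}\|G\|.
\]
Here we have absorbed $G$ into $\gamma_2$. Now
\[
\pa^{-1}\J(\gamma_1+\gamma_2)=-\tfrac12\gamma_1''+q^*\gamma_1+\pa^{-1}(q^*\gamma_1')
-\tfrac12\gamma_2''+2q^*\gamma_2-\pa^{-1}(q^{*\prime}\gamma_2).
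\]
Apply the second bound in \eqref{pair} to $\gamma_2''$ and the first to the other
terms, using $\|q^*\|_{H^1}\ls h^{-1}$. The contribution is at most
\[
C\vk^2M(T+T^{1/2}h^{-1})\,h^4T\ls\delta M.
\]

Combining the three steps with \eqref{Lam}, we get
$|\la\psi,q^*(t)-q^*(0)\ra|\ls\e^2+\e\mathsf D$. Also
$\|q^*(t)\|^2=\|q(t)\|^2\le\|w(t_*)\|^2+C\e^2$. Expanding the square as in Lemma
\ref{first} gives $\mathsf D^2\ls\e^2+\e\mathsf D$, and so $\mathsf D\ls\e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Lemma \ref{sec} at $t=t_*$ and \eqref{q1} give
$\|U(t_*)-\psi_0\circ Z^{-1}\circ Y_{t_*}\|\ls\e$. By \eqref{shift}, the map
$Z^{-1}\circ Y_{t_*}$ moves points by $O(\delta^{1/2})$. Composition with it changes
$\psi_0$ by $O(\delta^{1/2}\|\psi_0'\|)=O(\e)$ in $L^2$. Now use \eqref{psi}.
\end{proof}

\subsection{Upper bounds and the continuum limit}

\begin{proof}[Proof of Theorem \ref{main}\textup{(1), (3)}]
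We may assume $s\le5/2$. By the conserved energies of Koch and Tataru \cite{KT},
KdV solutions with data bounded in $H^s$ remain bounded in $H^s$, uniformly in time.
So \eqref{e} holds with $\e=\delta^{s/5}$. If $s\le2$, then $\e\ge\delta^{2/5}$.
Otherwise the data are bounded in $H^2$. Proposition \ref{core}, \eqref{Uclose} and
Lemma \ref{cons} give $\mathcal E_h(24t_*)\ls\delta^{s/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $m_+$ be as in Lemma \ref{sec}, now with an arbitrary large $\vk$. The norm
$\|m_+\|$ is conserved by the Gardner flow, and
\[
\|q\|^2-4\vk^2\|m_+\|^2=\|\pa(2\vk+\pa)^{-1}q\|^2+O(\vk^{-3/2}).
\]
So the KdV orbits of a precompact set have uniformly small high-frequency tails, as
observed in \cite{KV}. Thus \eqref{e} holds with some $\e\ge\delta^{2/5}$ that tends
to zero with $\delta$, which proves (1).

For (2), note that $\Ch$ intertwines lattice and continuum translations on the
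frequencies where $\hat\varphi(h\xi)=1$. The remaining part of $u_h^\pm$ is $O(\e)$
by Lemma \ref{cons}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{main}\textup{(2)}]
Fix a positive Schwartz function $\zeta$ with compactly supported Fourier transform.

\step{Step 1. Dispersion.}
Here $t$ is the time in the theorem. Fix $h$ and $|t|\ge1$, and put
$N=(h^2|t|)^{-1/5}$. Take $u_{h,0}^-=0$ and
\[
u_{h,0}^+(z)=c\la N\ra^{-s}\ell^{-1/2}\zeta(z/\ell)\cos Nz,
\]
with $c=c(R)$ small, and let $\ell\to\infty$. On the fixed time interval, the linear
lattice solution and the Airy solution are $O(\ell^{-1/2})$ in $W^{1,\infty}$ and
bounded in $H^1$. By the $L^2$ energy estimate, they differ from the nonlinear
solutions by $O_{h,t}(\ell^{-1/2})$. At frequency $N$ their phases differ by
\[
\frac{|t|}{h^3}\Big(2\sin\frac{hN}2-hN+\frac{(hN)^3}{24}\Big)=\frac{1+O(h^{6/5})}{1920}.
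\]
So for large $\ell$ we have
$\mathcal E_h(t)\gtrsim\la N\ra^{-s}\sim\min\{1,h^2|t|\}^{s/5}$. This proves the
claim if $s\le5/2$, and also if $h^2|t|$ is bounded below.

\step{Step 2. The shift.}
Let $s>5/2$, let $t_*\sim T$, and let $\delta=h^2T$ be small. Let $\mathsf s(t)$ be
a fixed small soliton of \eqref{kdv}. Choose the data so that
$w(0)=P_{\le c/h}\,\mathsf s(0)$ and
\[
u^-_{h,0}(z)=c\,\ell^{-1/2}\zeta(z/\ell),\qquad\ell=T/h^2,
\]
with $c$ small. These data are bounded in every $H^j$, so we may take
$\e=\delta^{1/2}$ and $M=1$. By Proposition \ref{stab},
$\|w(t_*)-\mathsf s(t_*)\|_{H^{-1}}\ls\delta$.

Let $f=\pa_X\mathsf s(t_*)$. Repeat the estimates for the pairings in Lemmas
\ref{first} and \ref{sec}, with the test function $f$ in place of $\psi_0$. In Step
2 of Lemma \ref{sec} we still compare with $q=\psi$. We now know that
$\mathsf D\ls\delta^{1/2}$, and we use $\|\X(\psi)\|\ls h^2$ instead of
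orthogonality. The result is
\[
\la f\circ Z^{-1},q(t_*)\ra=\la f,w(t_*)\ra+O(\delta).
\]
On the left, change variables by $Y_{t_*}$. By \eqref{shift},
$Z^{-1}\circ Y_{t_*}=\mathrm{id}+S_{t_*}+O(\delta)$. Taylor's formula, \eqref{q1},
\eqref{q2} and Proposition \ref{core} then give
\[
\la f,U(t_*)-w(t_*)\ra=-\la S_{t_*}f',\mathsf s(t_*)\ra+O(\delta).
\]
For our data,
\[
S_{t_*}(X)=-c\,\ep^2\ell^{-1/2}\int_X^{X+12t_*\ep^{-2}}\zeta(X'/\ell)\,dX'.
\]
Hence $|S_{t_*}(0)|\sim\delta^{1/2}$ and $|S_{t_*}'|\ls h^3T^{-1/2}$. The soliton is
centred at $O(T)$, so the right-hand side above equals
$S_{t_*}(0)\|f\|^2+O(\delta)$. The difference in \eqref{Uclose} has frequencies of
size $h^{-1}$, so its pairing with $f$ is $O(h^2)$. Therefore
$\mathcal E_h(24t_*)\gtrsim\delta^{1/2}$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{key}}

By conjugation and reflection, it suffices to treat $\lambda>0$ and
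$j\in\{0,-\}$. Let $p=\sqrt z$ with $\im p>0$, so that $\im p\ge\im k$. Put
\[
m_\pm=\pm\psi_\pm'/\psi_\pm,\qquad
g=\psi_+\psi_-=-\frac1{m_++m_-},\qquad\tilde g=\psi_+'\psi_-',\qquad
f_\pm=\frac{m_\pm-ip}{m_\pm+i\bar p}.
\]
We have $|\psi_+(x)|^2\im m_+(x)=\im z\int_x^\infty|\psi_+|^2$, and similarly for
$m_-$. So $|f_\pm|<1$. Since $\|q\|$ is small, the Riccati equation gives
$|m_\pm-ip|\le1/10$ whenever $\im p\ge1/2$. For $\lambda\ge2$ we have
$\re p\sim\lambda$, $\im p\sim\sigma$ and $|p-k|\ls1/\lambda$.

\step{A sum rule.}
We claim that, uniformly in $x$,
\begin{equation}\label{sum}
\int_3^\infty\lambda^2\big(|f_\pm(x)|^2+P\big)\,d\lambda\ls1,\qquad
P(\lambda):=\int_\R\frac{\im z}{\im m_+}|f_+|^2\,dy.
\end{equation}
By reflection we may consider only the sign $+$, which we drop. From $m'=q-z-m^2$,
\[
-\pa_x\log(1-|f|^2)=\im z\Big(\frac1{\im m}+\frac1{\re p}\Big)|f|^2-\frac{q\im f}{\re p}.
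\]
Let $\tilde f=(m-ip)/(m+ip)$. For $\lambda\ge2$, the bound $|m+ip|\ge\re p$ gives
$|f/\re p-\tilde f/p|\ls\sigma\lambda^{-2}|f|$. Integrate the identity over
$(x,\infty)$, and absorb this error using $\im z/\re p\ge2\sigma$. We obtain
\begin{equation}\label{diss}
|f(x)|^2+\int_x^\infty\frac{\im z}{\im m}|f|^2\le\im I(k)+C\lambda^{-4},\qquad
I(k)=\frac1p\int_x^\infty q\tilde f.
\end{equation}

Write $\zeta=k-i\sigma$. In the region $|\zeta|\ge2$, $\im\zeta\ge0$, either
$\im p\ge1$ or $|\re p|\gtrsim|p|$. So $\tilde f$ is analytic and bounded there. It
satisfies
\[
\tilde f'=-2ip\tilde f+\frac q{2ip}(1-\tilde f)^2.
\]
Hence $|I|\ls1/\im p$ on the arc $|\zeta|=2$. Also
$k^3I\to-\frac14\int_x^\infty q^2$ uniformly at infinity. The weight
$(\zeta-4/\zeta)^2$ is nonnegative for real $\zeta$ and is $O((\im\zeta)^2)$ on the
arc. Since $\im I$ is even in $\lambda$, Cauchy's theorem gives
\[
\int_2^\infty(\lambda-4/\lambda)^2\im I\,d\lambda=O(1).
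\]
With \eqref{diss}, and letting $x\to-\infty$ for $P$, this proves \eqref{sum}.

\step{The spectral density.}
Fix $x$ and put $\mathfrak d=(\im\tilde g+\la\lambda\ra^2\im g)(x)/(2\lambda)$. The
identities for $\im m_\pm$ give
\[
\frac{\mathfrak d}\sigma
=\big(|\psi_-'|^2+\la\lambda\ra^2|\psi_-|^2\big)(x)\int_x^\infty|\psi_+|^2
+\big(|\psi_+'|^2+\la\lambda\ra^2|\psi_+|^2\big)(x)\int_{-\infty}^x|\psi_-|^2.
\]
On an interval of length $\la\lambda\ra^{-1}$, the quantity
$\mathsf N=|\psi'|+\la\lambda\ra|\psi|$ is comparable to a constant for every
solution $\psi$, and $\int\mathsf N^2\ls\la\lambda\ra^2\int|\psi|^2$. Therefore
\begin{equation}\label{crude}
\int\big(\la\lambda\ra^4|\Gamma_{00}|^2+|\Gamma_{--}|^2\big)\,dy
\ls\sigma^{-1}\la\lambda\ra^2\mathfrak d.
\end{equation}

The functions $g,\tilde g$ are Herglotz in $z$. They are $o(|z|)$ at infinity and
$O(1)$ at $z=i$ and $z=-1$. Their measures $\mu,\tilde\mu$ are supported in
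$[-\frac12,\infty)$. Since
$\int_0^3\sigma|E-z|^{-2}d\lambda\ls\la E\ra^{-2}$ on that set, we get
\begin{equation}\label{low}
\int_0^3\mathfrak d\,d\lambda\ls1.
\end{equation}

\step{Exceptional energies.}
Let $\mathcal B$ be the set of $\lambda\ge3$ with $\max_\pm|f_\pm(x)|>\frac12$. By
\eqref{sum}, $\int_{\mathcal B}\lambda^2\,d\lambda\ls1$. For the other
$\lambda\ge3$, we have $|m_\pm(x)|\sim\im m_\pm(x)\sim\lambda$, and so
$\mathfrak d\ls1$.

The function
\[
H=\tilde g+zg-ip=-g\,(m_+-ip)(m_--ip)
\]
is analytic in $\im k>0$ and is $O(k^{-3})$. It is conjugated by
$\lambda\mapsto-\lambda$. Hence $\int_0^\infty\lambda\im H\,d\lambda=0$. For
$\lambda\ge3$ outside $\mathcal B$, we have $|\lambda H|\ls\lambda^2|f_+f_-|$, which
is integrable by \eqref{sum}.

Next, $g=\int(E-z)^{-1}d\mu$, and so
\[
\im((z+1)g)=\im z\int\frac{E+1}{|E-z|^2}\,d\mu\ge0.
\]
Thus $\lambda\im H\ge-C(1+\mathfrak d)$ for $\lambda\le3$. For $\lambda\ge3$, split
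the integral for $\im g$ at $E+1=\lambda^2/4$ and use $g(-1)\ls1$. This gives
$\lambda^2\im g\le4\im((z+1)g)+C\lambda$, and hence
$\lambda\im H\ge c\lambda^2\mathfrak d-C\lambda^2$. Together these facts yield
\[
\int_{\mathcal B}\lambda^2\mathfrak d\,d\lambda\ls1.
\]
By \eqref{crude} and \eqref{low}, it remains to bound $\Gamma_{--}$ for
$\lambda\ge3$ outside $\mathcal B$.

\step{Regular energies.}
Let $\beta=\psi_+'-ip\psi_+$. Then $|\beta|\sim|f_+|\mathsf N$ and
$\ell_-\psi_+=\beta+O(\lambda^{-1})\psi_+$. Consequently
\[
\int_{-\infty}^x|\Gamma_{--}|^2dy\ls\sigma^{-1}\big(\lambda^2|f_+(x)|^2+\lambda^{-2}\big).
\]

For $y>x$, we claim that $\int|\beta|^2\ls\lambda^2\int|f_+\psi_+|^2$ on every
interval of length $\la\lambda\ra^{-1}$. If $|f_+|\le\frac12$ on the interval, this
holds pointwise. Otherwise $|\beta|\gtrsim\mathsf N$ at one point. Since
$\beta'=-ip\beta+q\psi_+$ and $\|q\|$ is small, the same is true on the whole
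interval. Then $|f_+|\gtrsim1$ there, and the claim follows.

For $y>x$ we also have
$|\psi_+(y)|^2\le\frac{\im z}{\im m_+(y)}\int_x^\infty|\psi_+|^2$. Summing over
intervals gives $\int_x^\infty|\beta|^2\ls\lambda^2P\int_x^\infty|\psi_+|^2$, and so
\[
\int_x^\infty|\Gamma_{--}|^2dy\ls\sigma^{-1}\big(\lambda^2P+\lambda^{-2}\big).
\]
Integrating both bounds in $\lambda$ and using \eqref{sum} completes the proof.\qed

\end{document}
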